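\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cT}{{\cal T}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\fp}{\operatorname{f.p.}\!}
\newcommand{\prf}{\noindent\underline{Proof:}\ }
\newcommand{\finprf}{\hfill\rule{5pt}{5pt}\par\medskip}

\begin{document}

\begin{center}
{\LARGE\sffamily Polyakov's relation for all\\[1ex] real projective connections}
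\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{abstract}
We define the classical Liouville action of the singular (`black hole') solutions attached to projective connections with real monodromy, on any hyperbolic Riemann surface of finite type. We prove that Polyakov's relation holds for all of them: the action generates their accessory parameters. Its complex Hessian is given by an explicit K\"ahler metric, larger than the Weil--Petersson one. Its value is determined, up to a logarithmic term, by the lengths attached to the singular contours, and is maximal only for the uniformizing solution. This yields the a priori estimate needed to solve the free boundary problem for these solutions by continuation, which answers a question of Takhtajan. The punctured sphere (related to the $SL(2,\CC)$ Gaudin model) is worked out, including a determinant formula for norms.
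\end{abstract}

\section{Introduction}

Determining the accessory parameters of a Fuchsian equation from a condition on its monodromy is one of the oldest problems on Riemann surfaces. Klein and Poincar\'e met it in uniformization, and Poincar\'e reduced that case to the Liouville equation \cite{Poi}. In 1982, Polyakov conjectured that on a sphere with punctures $z_i$ the parameters $c_i$ of the uniformizing equation derive from the classical Liouville action $S$:
\begin{equation}
c_i=-\frac1{2\pi}\,\frac{\partial S}{\partial z_i}\,.
\label{eq:polyakov}
\end{equation}
Zograf and Takhtajan proved this, and showed that $-S$ is a K\"ahler potential for the Weil--Petersson metric \cite{ZT1}. The relation has since been established for conical singularities \cite{CMS,TZ}, for hyperbolic singularities \cite{HJ}, and in higher genus \cite{ZT2,TT,Men}.

These works use a metric without singular contours. The uniformizing equation, however, is only one of infinitely many with real monodromy. Such \emph{real projective connections} were studied by Faltings \cite{Fal} and classified by Goldman \cite{Gol}. On a compact surface there is exactly one for each multicurve \cite{Tan,SW}, and Dumas located them approximately \cite{Dum}. Takhtajan \cite{Tak} observed that they give solutions of the Liouville equation which blow up along closed contours, and called these solutions of black hole type. Two problems then arise. The first is whether (\ref{eq:polyakov}) holds for these solutions, whose action integral diverges along contours that move with the moduli. The second is asked in \cite{Tak}: solve the corresponding free boundary problem by continuation and a priori estimates, as Poincar\'e did for the smooth solution.

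Real projective connections have recently gained a spectral meaning. In the analytic Langlands correspondence they label the eigenfunctions of the quantum Hitchin system, and on the sphere the $c_i$ are eigenvalues of Gaudin Hamiltonians \cite{Tes,EFK,GT}. The first problem thus asks for a generating function of the whole spectrum, whereas \cite{ZT1} covers one eigenvalue. See also \cite{Hel} for their role in twistor theory and \cite{DW} for discreteness in higher rank.

The closest earlier result that we know is three-dimensional. For compact surfaces, Krasnov and Schlenker \cite{KS} proved a variational formula for the relative volume of a hyperbolic end, from which one can extract a potential for the Schwarzian of grafted structures. It does not involve the singular solutions or their action, and does not treat punctures. We also note that flat cylinders are used to regularize the action in \cite{HJ}, and that the positivity argument of section \ref{sec:varT} goes back to Faltings.

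Here we solve both problems, for every genus and any number of cusps. The action is defined as a Hadamard finite part. With this prescription the Liouville equation holds across the contours with no source term, so that their motion does not contribute to the first variation. This gives Polyakov's relation and the K\"ahler property (theorems \ref{thm:main} and \ref{thm:sphere}). We then compute the action (theorem \ref{thm:value}). It turns out to control its own derivative, and this is the a priori estimate for the continuation (theorem \ref{thm:cont}). For compact surfaces, the existence and uniqueness statement of this last theorem is known \cite{Tan,SW}, and only the method and the estimate are ours.

The paper is organized as follows. Section \ref{sec:real} introduces real connections, their contours and their moduli space. Section \ref{sec:torus} treats the torus, where everything is explicit. In section \ref{sec:action} we construct the action and compute its first two derivatives. Section \ref{sec:value} gives its value and carries out the continuation. The punctured sphere is the subject of section \ref{sec:sphere}. The rules for finite parts are gathered in an appendix.

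\section{Real projective connections\label{sec:real}}

\subsection{Notation}

Let $X$ be a Riemann surface of genus $g$ with $n$ punctures, such that
$$\alpha=2\pi(2g-2+n)>0\,.$$
We write $\wt X$ for its universal cover and $\cT$ for its Teichm\"uller space, of complex dimension $N=3g-3+n$. Let $Q(X)$ be the space of holomorphic quadratic differentials with at most simple poles at the punctures. The tangent vector to $\cT$ defined by a Beltrami differential $\mu$ is the linear form $\psi\mapsto\int_X\psi\mu\,d^2z$ on $Q(X)$, where $d^2z$ is Lebesgue measure.

A \emph{projective connection} is a collection of holomorphic functions $T(z)$, one in each chart, which transform like the Schwarzian derivative $\{f,z\}$ of a map $f$, and satisfy $T=\frac1{2z^2}+O(\frac1z)$ at the punctures. Projective connections form an affine space over $Q(X)$. A solution $f:\wt X\to\PP^1$ of $\{f,z\}=T$ is a \emph{developing map}. It is locally biholomorphic, and equivariant under a monodromy representation $\pi_1(X)\to PGL_2(\CC)$. By the Frobenius method, near a puncture $f$ is a M\"obius transform of $\log w$, for some holomorphic coordinate $w$ centred at the puncture.

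\begin{lemma}\label{lem:dense}
No finite index subgroup of the monodromy group fixes a point of $\PP^1$. Equivalently, the monodromy is Zariski dense.
\end{lemma}
\prf
Otherwise, pass to a finite cover, of type $(g',n')$, and put the fixed point at $\infty$. Then $df$ is a meromorphic one-form with values in a flat line bundle. At the punctures the monodromy is a translation, so the bundle extends and $df$ has simple poles. Since $df$ has no zero, $2g'-2\leq-n'$, which is impossible.
\finprf

\subsection{Black hole solutions}

\begin{definition}
A projective connection is \textbf{real} if its monodromy preserves a circle, that is, if $f$ can be chosen with monodromy in $PGL_2(\RR)$.
\end{definition}
We always choose $f$ in this way. The circle is unique by lemma \ref{lem:dense}, since two invariant circles determine an invariant set of one or two points. Near a puncture, after a real M\"obius transformation, $f=\frac1{2\pi i}\log w$ for a suitable coordinate $w$. We call $h=-\frac1{2\pi}\log|w|$ the height in the cusp.

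The density $\chi=\im f/|f'|$, of weight $(-\frac12,-\frac12)$, is smooth and defined on $X$ up to sign. It obeys
\begin{gather}
|\chi_z|^2-\chi\,\chi_{z\bar z}=\tfrac14\,,\qquad
\chi=\pm|w|\log|w|\quad\mbox{near each puncture,}
\label{eq:liouville}\\
\chi_{zz}+\tfrac12\,T\chi=0\,.
\label{eq:ode}
\end{gather}
Where $\chi\neq0$, the first equation says that $e^\varphi|dz|^2=\chi^{-2}|dz|^2$ has curvature $-1$, and the last one that $T=\varphi_{zz}-\frac12\varphi_z^2$.

\begin{definition}
A \textbf{black hole solution} is a smooth real density $\chi$, defined up to sign, which satisfies (\ref{eq:liouville}) with some coordinate $w$ at each puncture. Its \textbf{contours} are the components $C_1,\ldots,C_k$ of its zero set.
\end{definition}
This is the form in which we take the free boundary problem of \cite{Tak}. The contours are smooth closed curves, since $|\chi_z|=\frac12$ on them.

Every black hole solution comes from a unique real connection. Indeed, differentiating (\ref{eq:liouville}) gives $\chi_{zz}\chi_{\bar z}=\chi\chi_{zz\bar z}$. Hence $\chi_{zz}$ vanishes on the contours, and $T=-2\chi_{zz}/\chi$ is smooth and holomorphic. By (\ref{eq:ode}) and its conjugate, $\chi$ is a Hermitian form in two solutions of $u''+\frac12Tu=0$. This form is indefinite by (\ref{eq:liouville}), and the monodromy preserves it up to sign.

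The case $k=0$ is that of the uniformizing connection. We denote the corresponding objects by $T_0$, $\chi_0$, $\varphi_0$, and the hyperbolic metric by $g_0=\chi_0^{-2}|dz|^2$. Its area is $\alpha$.

\subsection{Contours and grafting\label{sec:contours}}

The following description is due to Faltings and Goldman \cite{Fal,Gol}. We prove it in the form that we need.

\begin{lemma}\label{lem:strip}
Each component of $\wt X\setminus\{\chi=0\}$ is mapped by $f$ bijectively onto a half-plane. Let $U$ be the union of a lift $\wt C$ of $C_j$ and of the two adjacent components. There is a holomorphic coordinate $\zeta=x+iy$ identifying $U$ with the strip $|y|<\pi$, in which $e^\zeta$ is a developing map and $\chi=\pm\sin y$. The stabilizer of $\wt C$ is generated by $\zeta\mapsto\zeta+\ell_j$ with $\ell_j>0$. The strips $|y|<\frac\pi2$ project to disjoint embedded annuli $B_j\subset X$.
\end{lemma}
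\prf
On each component the metric $\chi^{-2}|dz|^2$ is complete, and $f$ is a local isometry to a half-plane. It is thus a covering, hence a bijection. The map $f$ is also injective on $\wt C$, because it is a local homeomorphism which is injective on an adjacent component. So $f$ is injective on $U$.

If $\wt C$ were closed, we would have $U\simeq\PP^1$, which is impossible. Hence $f(\wt C)$ is an open arc of the real circle. Suppose that it is the complement of one point $p$. By injectivity on $U$, every boundary point of $U$ is sent to $p$, so $\partial U$ is discrete. As $\partial U$ is a union of lifts of contours, it is empty and $\wt X\simeq\CC$, which is again impossible. The arc therefore has two endpoints, and we may take it to be $\RR_{>0}$. The monodromy along $C_j$ preserves the arc and acts freely on it, so it is $f\mapsto e^{\pm\ell_j}f$. We set $\zeta=\log f$.

Finally, the lines $y=\pm\frac\pi2$ are the axes of this transformation in the two half-planes. Thus $B_j\setminus C_j$ consists of two funnels of the complete hyperbolic surface $X\setminus\{\chi=0\}$. Funnels at distinct ends are disjoint.
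\finprf

We set
\begin{equation}
B=B_1\cup\dots\cup B_k\,,\qquad L=\pi\sum_{j=1}^k\ell_j\,.
\label{eq:L}
\end{equation}
By the lemma, the contours form a \emph{multicurve} $\lambda$: an isotopy class of disjoint simple closed curves, none of which is contractible or peripheral. Parallel curves and the empty multicurve are allowed.

Collapsing the annuli $B_j$ along the segments $x=\mathrm{const}$ gives a hyperbolic surface $Y\in\cT$ of finite area. Conversely, given $Y$ and $\lambda$, cut $Y$ along the geodesics of $\lambda$ and insert a flat cylinder of height $\pi$ for each component of $\lambda$. The density of the hyperbolic metric of $Y$ continues analytically through the cylinders as $\pm\sin y$, and we get a black hole solution on the new surface. This operation is grafting \cite{Gol,KT}, and its result depends continuously on $Y$.

\subsection{The space of real connections\label{sec:space}}

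Let $\cP$ be the complex manifold of pairs $(X,T)$ with $X\in\cT$, an affine bundle over $\cT$. Let $\cM$ be the complex manifold of conjugacy classes of Zariski dense representations $\pi_1(X)\to PGL_2(\CC)$ which are parabolic at the punctures. Both have dimension $2N$.

\begin{theorem}
The monodromy map $\cP\to\cM$ is a local biholomorphism.
\end{theorem}
This is proved in \cite{Hej} for $n=0$ and in \cite{Luo,Hus} for $n>0$.

Complex conjugation is an antiholomorphic involution of $\cM$. A fixed class commutes with an antiholomorphic involution of $\PP^1$, which is either a reflection in a circle or conjugate to the antipodal map. The second case does not occur for a projective connection: it excludes parabolic elements, and for $n=0$ it would give a metric of curvature $+1$ on $X$. Hence the real connections form a closed real-analytic submanifold $\cR\subset\cP$ of real dimension $2N$.

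Along a smooth family in $\cR$, the developing maps can be chosen to vary smoothly, with monodromy in $PGL_2(\RR)$. The contours then move by an isotopy, so the subset $\cR_\lambda$ with given multicurve is open and closed. By grafting it is a continuous image of $\cT$. Thus \emph{the sets $\cR_\lambda$ are the connected components of $\cR$}.

\section{The case of the torus\label{sec:torus}}

Before the general construction, we look at $X=\CC/(\ZZ+\tau\ZZ)$. This surface is not hyperbolic, but it displays the formulas and checks their constants. For an integer $m\geq1$, put $\kappa=m\pi/\im\tau$ and $z=x+iy$. Then
$$\chi=\kappa^{-1}\sin\kappa y\,,\qquad T=-\tfrac12\kappa^2$$
is a solution with $m$ contours, each with $\ell_j=\kappa$. The finite part of the integral of $1/\sin^2$ over a period vanishes, so that
$$
S=\fp\int_X\big(|\varphi_z|^2+e^\varphi\big)\,d^2z
=\fp\int_X\kappa^2\Big(\frac2{\sin^2\kappa y}-1\Big)\,d^2z
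=-\frac{m^2\pi^2}{\im\tau}=-L\,.
$$
The vector $\partial/\partial\tau$ is represented by $\mu=i/(2\im\tau)$, and we find
$$
\frac{\partial S}{\partial\tau}=-\frac{i\kappa^2}2=2\int_XT\mu\,d^2z\,,\qquad
-\frac{\partial^2S}{\partial\tau\partial\bar\tau}=\frac{\kappa^2}{2\im\tau}
=\frac{\big|\int_X\mu\,d^2z\big|^2}{\int_X\chi^2\,d^2z}\,.
$$
The next two sections extend these three identities to hyperbolic surfaces.

\section{The Liouville action\label{sec:action}}

\subsection{Preliminaries\label{sec:prelim}}

Fix $(X,T)\in\cR$ and a closed coordinate disc $D\subset X$ which does not meet the contours. No non-zero element of $Q(X)$ vanishes on $D$. Hence there are smooth Beltrami differentials $\mu_1,\ldots,\mu_N$, supported inside $D$, which form a basis of the tangent space to $\cT$. Let $X_\tau$ be the surface $X$ with complex structure $dz+\mu_\tau d\bar z$, where $\mu_\tau=\sum_a\tau_a\mu_a$. Then $\tau$ is a holomorphic chart of $\cT$.

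A smooth family in $\cR$ through $(X,T)$, with parameter $t$, is now a smooth family of maps $f_t:\wt X\to\PP^1$ with monodromy in $PGL_2(\RR)$, such that
\begin{equation}
\partial_{\bar z}f_t=\mu_{\tau(t)}\,\partial_zf_t\,.
\label{eq:beltrami}
\end{equation}
Near a puncture the complex structure does not change. The Frobenius solutions depend smoothly on $t$, and therefore
\begin{equation}
f_t=a_t\Big(\frac1{2\pi i}\log w_t\Big),\qquad a_t\in PGL_2(\RR)\,,
\label{eq:cuspfamily}
\end{equation}
where $a_t$ and the holomorphic coordinate $w_t$ are smooth in $t$.

For $\psi,\psi'\in Q(X)$ and a tangent vector $\mu$, we define
\begin{equation}
(\psi,\psi')_\chi=\int_X\psi\,\overline{\psi'}\,\chi^2\,d^2z\,,\qquad
\|\mu\|_\chi^2=\sup_{\psi\neq0}\frac{\big|\int_X\psi\mu\,d^2z\big|^2}{(\psi,\psi)_\chi}\,.
\label{eq:metric}
\end{equation}
The first form is positive definite, although $\chi$ changes sign. For $\chi=\chi_0$, the second one is the Weil--Petersson metric $\|\mu\|^2_{WP}$.

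\subsection{Variation of the connection\label{sec:varT}}

Let $t$ be a complex parameter, and assume that $\partial_{\bar t}\tau=0$ at $t=0$. We introduce the vector fields on $\wt X$
$$v=\frac{\partial_tf_t}{\partial_zf_t}\bigg|_{t=0}\,,\qquad
\eta=\frac{\partial_{\bar t}f_t}{\partial_zf_t}\bigg|_{t=0}\,.$$
By (\ref{eq:beltrami}), $\eta$ is holomorphic and $v_{\bar z}=\mu$, where $\mu=\partial_t\mu_{\tau(t)}|_{t=0}$. Let $\delta=\eta'''$, the derivatives being taken in the coordinate $f$ at $t=0$. This is the linearized Schwarzian, that is, the $\bar t$-derivative of the connection. The next lemma extends a formula of Ahlfors \cite{Ahl} for the uniformizing connection.

\begin{lemma}\label{lem:ahlfors}
We have $\delta\in Q(X)$ and, for all $\psi\in Q(X)$,
\begin{equation}
\int_X\psi\mu\,d^2z=-2\,(\psi,\delta)_\chi\,.
\label{eq:ahlfors}
\end{equation}
\end{lemma}
\prf
We work in the coordinate $f$, in which $\chi=\im f$ and the M\"obius vector fields are the polynomials of degree at most two. For such a field $p$, let $\bar p$ be the field with conjugate coefficients. Since the monodromy stays real, a deck transformation changes $v$ by some $p$ and changes $\eta$ by $\bar p$. In particular $\delta$ is defined on $X$. Set
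$$\eta^*=\overline{\eta}+\overline{\eta'}\,(f-\bar f)+\tfrac12\,\overline{\eta''}\,(f-\bar f)^2\,.$$
At each point, this is the value of the conjugate of the M\"obius field which osculates $\eta$ there. The construction therefore commutes with $PGL_2(\RR)$, and $p^*=\bar p$. It follows that $v-\eta^*$ is a smooth vector field on $X$. Differentiating, we get
$$\partial_{\bar f}\,\eta^*=\tfrac12\,\overline{\eta'''}\,(f-\bar f)^2=-2\chi^2\,\bar\delta\,,
\qquad\mbox{so that}\qquad\bar\partial(v-\eta^*)=\mu+2\chi^2\,\bar\delta\,.$$

Near a puncture, (\ref{eq:cuspfamily}) gives $v=p+k_1(w)$ and $\eta=\bar p+k_2(w)$, with $k_1,k_2$ holomorphic at $w=0$. The $f$-derivatives of $k_2$ are $O(e^{-2\pi h})$. Hence $\delta$ has at most a simple pole, and $v-\eta^*=k_1-k_2^*$ is bounded in the coordinate $f$. In this coordinate $\psi=O(e^{-2\pi h})$. Stokes' formula for the one-form $\psi\,(v-\eta^*)$ thus has no boundary term, and gives (\ref{eq:ahlfors}).
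\finprf

\begin{proposition}[Faltings]\label{prop:local}
The projection $\cR\to\cT$ is a local diffeomorphism.
\end{proposition}
\prf
Represent a vector in the kernel of its differential by a family which depends only on $\re t$. Then $\mu=0$, and (\ref{eq:ahlfors}) with $\psi=\delta$ gives $\delta=0$. So the vector vanishes. Both manifolds have real dimension $2N$.
\finprf

{From} now on, $\cR$ carries the complex structure lifted from $\cT$.

\subsection{Definition of the action}

Let $\nabla$, $\Delta$ and $dA$ refer to the metric $g_0$, and put
$$F=\chi/\chi_0\,,\qquad\sigma=-\log|F|\,,\qquad\mbox{so that}\quad e^\varphi|dz|^2=e^{2\sigma}g_0\,.$$
The function $F$ is smooth up to sign, and $dF\neq0$ on the contours. Its negative powers are understood as the distributions described in the appendix.

Near a puncture, let $w$ and $w_0$ be the coordinates attached to $\chi$ and $\chi_0$. Then
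$$|F|=\frac{\log|w|}{\log|w_0|}\,\Big|\frac{w}{w_0}\,\frac{dw_0}{dw}\Big|=1+\frac bh+O(e^{-2\pi h})$$
for a constant $b$, where $h$ is the height for $w_0$. In the coordinate $\frac1{2\pi i}\log w_0$ we thus have
\begin{equation}
\sigma=O(h^{-1})\,,\qquad d\sigma=O(h^{-2})\,.
\label{eq:decay}
\end{equation}
By (\ref{eq:cuspfamily}), these bounds are locally uniform in a smooth family and hold for the derivatives with respect to its parameters. They ensure that the integrals below converge in the cusps, that they can be differentiated, and that integration by parts produces no term at the punctures.

\begin{definition}
The \textbf{relative action} of a real connection is
\begin{equation}
\cS=\fp\int_X\big(|\nabla\sigma|^2-2\sigma+e^{2\sigma}-1\big)\,dA\,,
\label{eq:action}
\end{equation}
where $|\nabla\sigma|^2=|\nabla F|^2F^{-2}$ and $e^{2\sigma}=F^{-2}$.
\end{definition}

Equation (\ref{eq:liouville}) reads $|\nabla F|^2-F\Delta F=1-F^2$. By the chain rule for distributions,
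\begin{equation}
\Delta\sigma=\big(|\nabla F|^2-F\Delta F\big)\,F^{-2}=e^{2\sigma}-1
\label{eq:nosource}
\end{equation}
holds on the whole of $X$, with no term supported on the contours.

\subsection{First variation}

We shall need other backgrounds than $g_0$. Let $\hat g=e^{2\omega}g_0$, with $\omega$ smooth and obeying (\ref{eq:decay}), be a metric whose curvature $\hat K$ equals $-1$ near the punctures. For $\hat\sigma=-\log|\hat F|$, set
$$I[\hat g,\hat F]=\fp\int_X\big(|\hat\nabla\hat\sigma|^2+2\hat K\hat\sigma+e^{2\hat\sigma}\big)\,d\hat A\,.$$
The metrics $e^{2\sigma}g_0$ and $g_0$ correspond to $\hat F=e^\omega F$ and $\hat F_0=e^\omega$. Since $\hat K\,d\hat A=-(1+\Delta\omega)\,dA$, we obtain
\begin{equation}
I[\hat g,\hat F]-I[\hat g,\hat F_0]
=\cS-2\fp\int_X\big(\nabla\sigma\cdot\nabla\omega+\sigma\Delta\omega\big)\,dA=\cS\,.
\label{eq:background}
\end{equation}

\begin{lemma}\label{lem:first}
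The function $\cS$ is smooth on $\cR$. Its derivative along the real tangent vector represented by $\mu$ is $4\re\int_X(T-T_0)\,\mu\,d^2z$.
\end{lemma}
\prf
By proposition \ref{prop:local}, $T$ and $T_0$ extend to smooth families over the chart of section \ref{sec:prelim}. We may take $\mu$ in the span of the $\mu_a$, and $\mu_\tau=t\mu$ with $t$ real. As background on $X_\tau$ we use
$$\hat g_t=e^{\varphi_0}\,|dz+t\mu\,d\bar z|^2\,,$$
where $\varphi_0$ is frozen at $t=0$. Then $\hat F_t=\im f_t/(\chi_0\,|\partial_zf_t|)$ is smooth in all variables, and so is $I[\hat g_t,\hat F_t]$. The same holds with several parameters. The derivative of $I$ at $t=0$ is the sum of two terms.

First, we vary $F$ by $\dot F$, keeping the metric $g_0$. This includes the motion of the contours. Using the chain rule and one integration by parts, we find
\begin{align*}
&\fp\int_X\Big(2\,\nabla F\cdot\nabla\dot F\,F^{-2}-2\,|\nabla F|^2\dot F F^{-3}+2\dot FF^{-1}-2\dot FF^{-3}\Big)\,dA\\
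&\qquad=2\fp\int_X\dot F\,\big(|\nabla F|^2-F\Delta F+F^2-1\big)\,F^{-3}\,dA=0\,.
\end{align*}

Next, we vary the metric, keeping $F$. The variation $\dot g=e^{\varphi_0}(\mu\,d\bar z^2+\bar\mu\,dz^2)$ is traceless. It is supported in $D$, where $\sigma$ is smooth. To first order the area form does not change, and $2\dot K=\operatorname{div}\operatorname{div}\dot g$. This term therefore equals
$$\int_X\big\langle\dot g,\nabla^2\sigma-d\sigma\otimes d\sigma\big\rangle\,dA
=8\re\int_X\mu\,\big(\sigma_{zz}-\varphi_{0,z}\,\sigma_z-\sigma_z^2\big)\,d^2z\,.$$
As $\varphi=\varphi_0+2\sigma$, the last bracket is $\frac12(T-T_0)$.

Applied to the uniformizing family, the same computation shows that the derivative of $I[\hat g_t,\hat F_{0,t}]$ vanishes. We conclude by (\ref{eq:background}).
\finprf

\subsection{Final form of the variational formulas}

\begin{theorem}\label{thm:main}
Let $t\mapsto X_t$ be a holomorphic curve in $\cT$ with tangent vector $\mu$ at $t=0$, lifted to any component of $\cR$. Then, at $t=0$,
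\begin{align}
\frac{\partial\cS}{\partial t}&=2\int_X(T-T_0)\,\mu\,d^2z\,,
\label{eq:first}\\
-\frac{\partial^2\cS}{\partial t\,\partial\bar t}&=\|\mu\|_\chi^2-\|\mu\|^2_{WP}\,.
\label{eq:second}
\end{align}
In particular, $\|\cdot\|_\chi$ is a K\"ahler metric on $\cR$.
\end{theorem}
\prf
Formula (\ref{eq:first}) is lemma \ref{lem:first}. The left-hand side of (\ref{eq:second}) depends only on the tangent vector, so we may take $\mu_\tau=t\mu$. Let $Z=Z_t(z)$ be a holomorphic coordinate of $X_t$ near $D$, depending holomorphically on $t$, with $Z_0=z$. Let $q_t(Z)\,dZ^2$ be the difference $T-T_0$ on $X_t$. The tangent vector at $t$ has Beltrami coefficient $\mu\,(1-|t\mu|^2)^{-1}Z_z/\overline{Z_z}$, and $d^2Z=|Z_z|^2(1-|t\mu|^2)\,d^2z$. Hence (\ref{eq:first}) at $X_t$ reads
$$\frac{\partial\cS}{\partial t}=2\int_Dq_t(Z)\,Z_z^2\,\mu\,d^2z\,.$$
The operator $\partial_{\bar t}$ acts only on the function $q_t$. At $t=0$ it gives $\delta-\delta_0$, where $\delta$ and $\delta_0$ are the differentials of section \ref{sec:varT} for the two families. By (\ref{eq:ahlfors}),
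$$\|\mu\|_\chi^2=4\,(\delta,\delta)_\chi=-2\int_X\delta\,\mu\,d^2z\,,$$
and likewise for $\delta_0$. This proves (\ref{eq:second}). The last claim follows because the Weil--Petersson metric is K\"ahler \cite{Ahl}.
\finprf

\section{Value of the action and continuation\label{sec:value}}

\subsection{The action in terms of the contours}

Let $g_1=e^{2u}g_0$ be the metric equal to $dx^2+dy^2$ on each annulus $B_j$ and to $\chi^{-2}|dz|^2$ outside $B$. This is the Thurston metric of the projective structure \cite{KT}. We write $dA_1$ for its area form. Since $\sin y$ equals $\pm1$ to first order at $y=\pm\frac\pi2$, the function $u$ is $C^1$ and piecewise smooth. It equals $\sigma$ near the punctures, and
\begin{equation}
\Delta u=-1\quad\mbox{on }B\,,\qquad\Delta u=e^{2u}-1\quad\mbox{on }X\setminus B\,.
\label{eq:u}
\end{equation}
Integrating (\ref{eq:u}), we see that $X\setminus B$ has $g_1$-area $\alpha$. The total $g_1$-area is thus $\alpha+L$. Moreover $u\geq0$. Indeed, with $u_-=\max(-u,0)$,
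$$0\leq\int_X|\nabla u_-|^2\,dA=\int_Xu_-\,\Delta u\,dA\,,$$
and the last integrand is negative wherever $u<0$.

\begin{theorem}\label{thm:value}
For every real connection,
\begin{equation}
-\cS=L+\int_Xu\,dA+\int_{X\setminus B}u\,dA_1\,,
\label{eq:value}
\end{equation}
and
\begin{equation}
L\;\leq\;-\cS\;\leq\;L+\alpha\log\Big(1+\frac L\alpha\Big).
\label{eq:bounds}
\end{equation}
If $T\neq T_0$, then $\cS<0$ and $\|\mu\|_\chi>\|\mu\|_{WP}$ for every non-zero tangent vector $\mu$. Thus the uniformizing connection is the only maximum of the action among the real connections on $X$, and $-\cS$ is strictly plurisubharmonic on the other components of $\cR$.
\end{theorem}
\prf
By (\ref{eq:nosource}), the terms $e^{2\sigma}-1$ do not contribute to (\ref{eq:action}). Write $\sigma=u+\nu$, where $\nu=-\log|\sin y|$ on the $B_j$ and $\nu=0$ elsewhere. As $\nu$ vanishes on $\partial B$, equation (\ref{eq:u}) gives
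$$\fp\int_B\nabla u\cdot\nabla\nu\,dA=\int_B\nu\,dA\,.$$
By conformal invariance,
$$\fp\int_{B_j}|\nabla\nu|^2\,dA=\ell_j\,\fp\int_{-\pi/2}^{\pi/2}\cot^2y\,dy=-\pi\ell_j\,.$$
Expanding $|\nabla\sigma|^2-2\sigma$, we are left with
\begin{equation}
\cS=-L+\int_X\big(|\nabla u|^2-2u\big)\,dA\,.
\label{eq:Su}
\end{equation}
Multiplying (\ref{eq:u}) by $u$ gives $\int_X|\nabla u|^2dA=\int_Xu\,dA-\int_{X\setminus B}u\,dA_1$, whence (\ref{eq:value}).

The lower bound in (\ref{eq:bounds}) follows from $u\geq0$. The upper bound follows from (\ref{eq:Su}) and Jensen's inequality:
$$\frac1\alpha\int_X2u\,dA\leq\log\Big(\frac1\alpha\int_Xe^{2u}dA\Big)=\log\frac{\alpha+L}\alpha\,.$$
If $T\neq T_0$, there is a contour and $L>0$. Also $\sigma=u+\nu\geq0$, so that $|\chi|\leq\chi_0$, with strict inequality near the contour. Hence $(\psi,\psi)_\chi<(\psi,\psi)_{\chi_0}$ for $\psi\neq0$. The dual norms are in the reverse order, and (\ref{eq:second}) gives the last claim.
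\finprf

\subsection{A priori estimate}

Let $\|\mu\|_{\cT}=\sup_{\psi\neq0}|\int_X\psi\mu\,d^2z|\,/\int_X|\psi|\,d^2z$ be the Teichm\"uller norm.

\begin{lemma}\label{lem:apriori}
On $\cR$ we have
\begin{equation}
\int_X|T-T_0|\,d^2z\leq\tfrac32\,(\alpha-\cS)\,,\qquad
\big|\,d\log(\alpha-\cS)\,(\mu)\,\big|\leq6\,\|\mu\|_{\cT}\,.
\label{eq:apriori}
\end{equation}
\end{lemma}
\prf
We first recall a known pointwise bound (see e.g.\ \cite{BBB}). Let $V\subset\wt X$ be an open set which $f$ maps bijectively onto a half-plane. The inverse of $f|_V$, followed by the uniformizing map of $\wt X$, is univalent and has Schwarzian $T_0-T$. By the Kraus--Nehari theorem \cite{Neh}, $|T-T_0|\,d^2z$ is at most $\frac32$ times the Poincar\'e area form of $V$.

For a point outside $B$, take for $V$ its component in $\wt X\setminus\{\chi=0\}$. For a point of $B_j$ with $y=y_0$, take the strip $|y-y_0|<\frac\pi2$, which lies in the set $U$ of lemma \ref{lem:strip}. In both cases the Poincar\'e metric of $V$ equals $g_1$ at the point. Hence $|T-T_0|\,d^2z\leq\frac32\,dA_1$.

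The integral of $|T-T_0|$ is thus at most $\frac32(\alpha+L)$, and $L\leq-\cS$ by (\ref{eq:bounds}). This is the first inequality. The second follows from it and from lemma \ref{lem:first}.
\finprf

\subsection{Solution of the free boundary problem}

\begin{theorem}\label{thm:cont}
For every $X\in\cT$ and every multicurve $\lambda$, there is exactly one black hole solution on $X$ whose contours are isotopic to $\lambda$. It is obtained from any solution in $\cR_\lambda$ by continuation along a path in $\cT$, and it depends real-analytically on $X$. Its action $\cS_\lambda$ obeys
\begin{equation}
\alpha-\cS_\lambda(X')\leq e^{6\,d_{\cT}(X,X')}\,\big(\alpha-\cS_\lambda(X)\big)\,,
\label{eq:lipschitz}
\end{equation}
where $d_{\cT}$ is the Teichm\"uller distance.
\end{theorem}
\prf
Let $X_s$, $0\leq s\leq1$, be a smooth path in $\cT$, and let a point of $\cR_\lambda$ over $X_0$ be given. By proposition \ref{prop:local}, the path lifts uniquely on some interval, and a lift on a closed interval $[0,s_*]$ with $s_*<1$ can be prolonged.

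Suppose that the lift exists on $[0,s_*)$. By lemma \ref{lem:apriori}, $\alpha-\cS$ stays bounded along it, and so does the $L^1$ norm of $T-T_0$. The lift therefore remains in a compact subset of $\cP$. Since $\cR_\lambda$ is closed, the lift accumulates at a point of $\cR_\lambda$ over $X_{s_*}$. The local section through this point agrees with the lift for some $s$ close to $s_*$, hence for all larger $s<s_*$. So the lift extends to $s_*$, and thus to $[0,1]$.

A local diffeomorphism which lifts all smooth paths is a covering. Now $\cR_\lambda$ is non-empty and connected (section \ref{sec:space}), and $\cT$ is simply connected. Hence $\cR_\lambda\to\cT$ is a real-analytic diffeomorphism. Integrating (\ref{eq:apriori}) gives (\ref{eq:lipschitz}).
\finprf

\section{Application to the punctured sphere\label{sec:sphere}}

We now take $X=\CC\setminus\{z_1,\ldots,z_{n-1}\}$ with $z_{n-2}=0$ and $z_{n-1}=1$, so that $z_1,\ldots,z_N$, $N=n-3$, are local coordinates on $\cT$. A projective connection has the form
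$$T(z)=\sum_{i=1}^{n-1}\Big(\frac1{2(z-z_i)^2}+\frac{c_i}{z-z_i}\Big),$$
where the condition at $\infty$ expresses $c_{n-2}$ and $c_{n-1}$ in terms of $c_1,\ldots,c_N$.

\subsection{Accessory parameters}

Let $X_\varepsilon$ be $X$ without the discs $|z-z_i|<\varepsilon$ and $|z|>1/\varepsilon$. For a real connection, we define
\begin{equation}
S=\lim_{\varepsilon\to0}\Big(\fp\int_{X_\varepsilon}\big(|\varphi_z|^2+e^\varphi\big)\,d^2z
+2\pi n\log\varepsilon+4\pi(n-2)\log|\log\varepsilon|\Big).
\label{eq:Ssphere}
\end{equation}
For $T=T_0$ this is the usual classical action $S_0$. The theorem of Zograf and Takhtajan (\cite{ZT1}, in the normalization of \cite{Tak}) states that $S_0$ is well defined and smooth, that it satisfies (\ref{eq:polyakov}), and that $-\partial_{z_i}\partial_{\bar z_j}S_0$ is the matrix of the Weil--Petersson metric.

\begin{theorem}\label{thm:sphere}
For every real projective connection the limit (\ref{eq:Ssphere}) exists, and $S=S_0+\cS$. On every component of $\cR$, and for $i,j=1,\ldots,N$,
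\begin{equation}
c_i=-\frac1{2\pi}\,\frac{\partial S}{\partial z_i}\,,\qquad
-\frac{\partial^2S}{\partial z_i\,\partial\bar z_j}=2\pi\,\frac{\partial c_i}{\partial\bar z_j}
=\Big\langle\frac\partial{\partial z_i},\frac\partial{\partial z_j}\Big\rangle_{\!\chi}\,,
\end{equation}
where $\langle\cdot,\cdot\rangle_\chi$ is the Hermitian form of the metric (\ref{eq:metric}).
\end{theorem}
\prf
With Euclidean gradients, $\varphi=\varphi_0+2\sigma$ gives
$$|\varphi_z|^2-|\varphi_{0,z}|^2=|\nabla\sigma|^2+\nabla\sigma\cdot\nabla\varphi_0\,.$$
We integrate the last term by parts, using $4\varphi_{0,z\bar z}=2e^{\varphi_0}$. On $\partial X_\varepsilon$ we have $\sigma=O(1/|\log\varepsilon|)$, while the integral of $|\nabla\varphi_0|$ is bounded. The boundary term thus tends to zero, and $S-S_0=\cS$.

The vector $\partial/\partial z_i$ is represented by $\mu=\partial_{\bar z}\beta$, where the cut-off function $\beta$ equals $1$ near $z_i$ and $0$ near the other punctures. Hence
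\begin{equation}
\int_X\psi\mu\,d^2z=-\pi\operatorname{Res}_{z_i}\psi\,,\qquad\psi\in Q(X)\,.
\label{eq:residue}
\end{equation}
By (\ref{eq:first}), $\partial\cS/\partial z_i=-2\pi\,(c_i-c_{0,i})$, where the $c_{0,i}$ are the parameters of $T_0$. It remains to add this formula, and the polarized form of (\ref{eq:second}), to those of Zograf and Takhtajan.
\finprf

\subsection{A determinant formula for norms}

Put $P(x)=\prod_{i=1}^{n-1}(x-z_i)$. In Sklyanin's separated variables \cite{Skl}, the Gaudin eigenfunction attached to $T$ is a product of $N$ copies of $\chi\,|P|^{-1/2}$ (see \cite{Tes,EFK}). Its squared norm is then given by the integral
$${\cal N}=\frac1{N!}\int_{\CC^N}\ \prod_{a<b}|x_a-x_b|^2\ \prod_{a=1}^N\frac{\chi(x_a)^2}{|P(x_a)|^2}\,d^2x_a\,.$$
This interpretation is not used in the proof below. It makes the next formula an analogue of Gaudin's expression of Bethe norms by a Hessian.

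\begin{proposition}
For every real projective connection,
$${\cal N}\cdot\det\Big(-\frac{\partial^2S}{\partial z_i\,\partial\bar z_j}\Big)
=\frac{\pi^{2N}}{\prod_{i=1}^N|z_i(z_i-1)|^2\ \prod_{1\leq i<j\leq N}|z_i-z_j|^2}\,.$$
\end{proposition}
\prf
The differentials $e_a=x^{a-1}dx^2/P(x)$, $a=1,\ldots,N$, form a basis of $Q(X)$. Expanding the two Vandermonde determinants in ${\cal N}$ gives ${\cal N}=\det\big((e_a,e_b)_\chi\big)$. By (\ref{eq:residue}), the pairing of $e_a$ with $\partial/\partial z_i$ is $E_{ai}=-\pi z_i^{a-1}/P'(z_i)$. The metric of theorem \ref{thm:sphere} is dual to $(\cdot,\cdot)_\chi$, so the product of the two Gram determinants is $|\det E|^2$. Finally,
$$|\det E|=\pi^N\,\frac{\prod_{i<j}|z_i-z_j|}{\prod_i|P'(z_i)|}\,,\qquad
\prod_i|P'(z_i)|=\prod_i|z_i(z_i-1)|\ \prod_{i<j}|z_i-z_j|^2\,,$$
where the indices run from $1$ to $N$.
\finprf

\appendix

\section{Finite parts}

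For $m\geq1$, define the distribution on $\RR$
$$s^{-m}=\frac{(-1)^{m-1}}{(m-1)!}\,\frac{d^m}{ds^m}\log|s|\,.$$
It has parity $(-1)^m$ and obeys $s\cdot s^{-m}=s^{-m+1}$ and $(s^{-m})'=-m\,s^{-m-1}$.

Let $F$ be a smooth function with $dF\neq0$ on its zero set. The pull-backs $F^{-m}$ and $\log|F|$ are well-defined distributions, and the chain rule holds for them \cite[\S6.1]{Hor}. If $F$ depends smoothly on parameters, the same result applies on the product with the parameter space. The integral against a smooth test function is then smooth in the parameters, and may be differentiated under the integral sign.

For a smooth positive function $a$, we have $(aF)^{-m}=a^{-m}F^{-m}$. This follows by differentiating $\log|aF|=\log a+\log|F|$ repeatedly in a direction transverse to the zero set. The prescription therefore does not depend on the defining function of the contours.

The symbol $\fp\int$ denotes the integral of these distributions. For a smooth function $H$ it is Hadamard's finite part:
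$$\fp\int HF^{-2}\,dA=\lim_{\varepsilon\to0}\Big(\int_{|F|>\varepsilon}\frac H{F^2}\,dA-\frac2\varepsilon\int_{F=0}\frac H{|\nabla F|}\,dl\Big),$$
where $dl$ is arc length. In the text $F$ is defined only up to sign, but every expression that we integrate is unchanged when the signs of $F$ and $\dot F$ are reversed.

\end{document}
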